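\documentclass[preprint,aps,prb]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Infrared and Raman Determination of the Bonding in C$_{60}$ Dimers and Polymers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The vibrational spectra of Rb$_1$C$_{60}$ are known to be consistent with linear chains and with dimers. We prove that, for generic bond parameters, such spectra determine how the cages are bonded. In any harmonic model and at any bond strength, two structures with different distributions of cage bonding patterns have different spectra, except on a set of parameters of measure zero. To leading order in the bond strength the inversion is linear and stable, even for disordered networks. The integrated intensities of 47 forbidden bands then give the mean number of single bonds, of $[2+2]$ bonds, and of every kind of bond pair on a cage. For $[2+2]$ networks eight bands suffice, and we solve the inversion explicitly. The intensities can certify that each cage has two opposite bonds, or that it has just one, and they identify the type of bond. The results are analytical and have not been tested against measured intensities.
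\end{abstract}

\maketitle

Covalent bonds between C$_{60}$ cages give rise to dimers, linear chains,\cite{stephens} and tetragonal and rhombohedral sheets.\cite{nunez} The link may be a $[2+2]$ cycloaddition or a single C--C bond, and both occur together in Li$_4$C$_{60}$.\cite{rols} Since these solids are often disordered or mixed in phase, their bonding is commonly inferred from infrared (IR) and Raman spectra.

Martin {\it et al.}\cite{martin} used selection rules to show that slowly cooled Rb$_1$C$_{60}$ is consistent with chains, and the quenched material with dimers of unspecified bond type. X-ray diffraction later showed the dimer to be singly bonded.\cite{oszlanyi} Spectra of the ordered polymers have since been assigned in detail, with help from first-principles calculations.\cite{rao,long,davydov} There are also empirical markers: the $A_g(2)$ mode softens by about 5~cm$^{-1}$ per cycloaddition,\cite{wagberg} and an IR line near 815~cm$^{-1}$ accompanies single bonds.\cite{quintavalle} Klupp {\it et al.}\cite{klupp} combined such markers with correlation tables to choose among a short list of connection patterns. To our knowledge, none of this work shows that a spectrum excludes all other patterns and their mixtures. Selection rules cannot do so. Chains and tetragonal sheets both have $D_{2h}$ cages, and any odd number of bonds removes the center of inversion.

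Here we prove two uniqueness results, which require no list of likely patterns. Result (A) concerns the exact spectrum, and result (B) gives a stable inversion at weak coupling. Several ingredients are borrowed. Writing a forbidden intensity as the square of a sum over substituents goes back to the spectroscopic moments of benzene.\cite{platt} The description of second moments by Gram matrices, and the use of the regular representation to separate orbits, come from the theory of orbit recovery.\cite{bandeira,edidin} Rank criteria for identifying a given set of conformers from their spectra appear in Ref.~\onlinecite{simons}. What is new is the proof that the vibrations of C$_{60}$ carry enough information to recover its bonding, together with the inversion itself.

A structure consists of $N$ cages, with periodic boundary conditions for a crystal. Each cage has 90 {\it ports}: 30 hexagon-hexagon (6-6) bonds available for cycloaddition, and 60 atoms available for a single bond in the {\it trans} conformation. Both links have a center of inversion. Bonded cages are therefore translates of each other, and port $a$ of one meets the opposite port $-a$ of the other. The {\it pattern} of a cage is its set $x$ of occupied ports, with indicator variables $x_a$. Let $p(x)$ be the fraction of cages with pattern $x$, averaged over the 120 operations of $I_h$. We write $\langle\cdots\rangle$ for averages over $p$.

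Let $D$ be the symmetric dynamical matrix in mass-weighted coordinates. Let $Z$ be the matrix of derivatives of the probed quantity with respect to these coordinates. For IR absorption this quantity is the dipole, which transforms as $\rho=F_{1u}$. For isotropic Raman scattering it is the trace of the polarizability, and $\rho=A_g$. Off resonance, the isotropic part is measured on a randomly oriented sample as $I_\parallel-\frac43I_\perp$. With the known frequency and thermal factors removed, the spectrum per cage has weight $\|e^TZ\|^2/N$ at the eigenvalue $\omega^2$ of each normal mode $e$. Its moments are
\begin{equation}
M_m=N^{-1}\,{\rm tr}\,Z^TD^mZ .
\end{equation}
We use the Frobenius norm for matrices like $Z$ and the operator norm for matrices like $D$. The internal vibrations of one cage form 46 multiplets,\cite{weeks}
\begin{equation}
2A_g+3F_{1g}+4F_{2g}+6G_g+8H_g+A_u+4F_{1u}+5F_{2u}+6G_u+7H_u .
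\label{vib}
\end{equation}

We first treat the exact spectrum. Take any harmonic model, meaning any rule that assigns $D$ and $Z$ to each structure. It may include strong, nonadditive and long-range forces. Now vary the effect of a bond on its own cage, by adding $v(x)=\sum_{a\in x}v_a$ to the diagonal block of $D$, and $q(x)=\sum_{a\in x}q_a$ to the block of $Z$, for each cage of pattern $x$. The symmetric matrices $v_a$ and the matrices $q_a$ involve only the internal coordinates (\ref{vib}), and they obey
\begin{equation}
v_{ga}=g\,v_a\,g^{-1},\qquad q_{ga}=g\,q_a\,\rho(g)^{-1}\qquad(g\in I_h).
\label{cov}
\end{equation}
These variations form a finite-dimensional vector space ${\cal P}$.

\medskip\noindent
(A) {\it Let $n$ structures have affinely independent pattern distributions $p_1,\dots,p_n$. Then their IR spectra are affinely independent at every point of ${\cal P}$ outside the zero set of a nonzero polynomial. The same holds for their isotropic Raman spectra.}
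\medskip

Taking $n=2$ shows that, within any countable family of structures, equal spectra imply equal $p$ outside a single subset of ${\cal P}$ of measure zero. For general $n$, the spectrum of a mixture of the $n$ phases fixes their proportions. The monomer, the two dimers, the chain and the two sheets have disjoint sets of patterns, so they satisfy the hypothesis.

To prove (A), note that $M_m$ is a polynomial on ${\cal P}$ of degree at most $m+2$. Its homogeneous part of that degree does not involve the original model:
\begin{equation}
\widehat M_m=\langle{\rm tr}\,q(x)^Tv(x)^mq(x)\rangle .
\end{equation}
Every species occurs in (\ref{vib}) at least as often as its dimension, so the internal coordinates contain the regular representation of $I_h$. Hence there are 120 orthonormal vibrations $e_h$, $h\in I_h$, with $ge_h=e_{gh}$. Assign distinct powers of two $f(a)$ to the ports, so that $f(x)=\sum_{a\in x}f(a)$ is different for different patterns. Choose a unit vector $u$ in the representation $\rho$ and put
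\begin{equation}
v_a=\sum_hf(h^{-1}a)\,e_he_h^T,\qquad q_a=\sum_he_h\,[\rho(h)u]^T .
\end{equation}
These matrices satisfy (\ref{cov}). Since $p$ is invariant under $I_h$, they give
\begin{equation}
\widehat M_m=120\sum_xp(x)\,|x|^2f(x)^m ,
\label{top}
\end{equation}
where $|x|$ is the number of bonds.

Form a matrix whose $j$th column is $(1,\widehat M_0,\widehat M_1,\dots)$ for structure $j$, using as many moments as there are patterns. Suppose a combination of the columns with coefficients $c_j$ vanishes. By (\ref{top}) and the Vandermonde determinant, $\sum_jc_jp_j(x)=0$ for every nonempty $x$. The first row gives $\sum_jc_j=0$, and hence the same equation for the empty pattern. Affine independence now forces all $c_j=0$, so some $n\times n$ minor is nonzero. That minor is the highest homogeneous part of the corresponding minor of the true moments $M_m$. The latter is therefore a nonzero polynomial on ${\cal P}$, which proves (A).

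Result (A) does not say how accurately the spectrum must be known. For a quantitative inversion we expand in the strength $\epsilon$ of the bonds. Let $D_0$ and $Z_0$ describe an unbonded icosahedral cage with 46 distinct nonzero frequencies. We assume that a bond at port $a$ adds $\epsilon V_a$ to the block of $D$ on that cage, $\epsilon T_a$ to the block joining it to its neighbor, and $\epsilon Q_a$ to its block of $Z$. These matrices transform as in (\ref{cov}). Arbitrary further terms are allowed, of norm $O(\epsilon^2)$ in $D$ and $O(\epsilon^2\sqrt N)$ in $Z$. Here and below, all constants are independent of the structure and of $N$.

Consider a multiplet of species $\Gamma\ne\rho$, which is forbidden for the probe in question. Let $\omega_k^2$ be its eigenvalue, $P_k$ its projector, and $\Delta$ the distance to the nearest other eigenvalue of $D_0$. The integrated intensity of its band is $I=\|PZ\|^2/N$, where $P$ projects on the eigenvalues of $D$ within $\Delta/2$ of $\omega_k^2$. The splittings within the band need not be resolved.

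Write $D=D^0+W$ and $Z=Z^0+X$, where the superscript 0 refers to $N$ unbonded cages, and put $\eta=\max(\|W\|/\Delta,\|X\|/\|Z^0\|)$. A cage has a bounded number of ports, so $\eta=O(\epsilon)$. Expand $P$ as the integral of the resolvent around the circle of radius $\Delta/2$ about $\omega_k^2$. The term of order $r$ in $W$ has norm at most $(2\eta)^r$. The first-order term is $P^1=P^0WS+SWP^0$, with $S=(\omega_k^2-D^0)^{-1}(1-P^0)$. For $\eta\le\frac14$ we thus have $\|P-P^0\|\le4\eta$ and $\|P-P^0-P^1\|\le8\eta^2$. Because $P^0Z^0=0$, it follows that
\begin{equation}
\|PZ-P^0(X+WSZ^0)\|\le12\eta^2\|Z^0\| .
\label{error}
\end{equation}
To first order, the block of $P^0(X+WSZ^0)$ on a cage of pattern $x$ is $\epsilon\sum_ax_aY_a$, where $Y_a=P_k[Q_a+(V_a+T_a)SZ_0]$ and $S$ now acts on one cage. Summing the squared norms of the blocks gives
\begin{equation}
I=\epsilon^2J+O(\epsilon^3),\qquad
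J=\sum_{a,b}C_{ab}\,{\rm tr}\,Y_a^TY_b,\qquad C_{ab}=\langle x_ax_b\rangle .
\label{sum}
\end{equation}
Although the normal modes may extend over many cages, $J$ depends on the network only through $C$. The diagonal of $C$ counts the bonds of each type, and its other entries count the pairs of bonds on one cage.

The matrix $C$ is symmetric and commutes with $I_h$. The ports carry a permutation representation in which the species $\lambda$, of dimension $d_\lambda$ and character $\chi$, occurs $m_\lambda$ times. A 6-6 bond has stabilizer $C_{2v}$ and an atom has stabilizer $C_s$. By Frobenius reciprocity they contribute $[d_\lambda+\chi(C_2)+2\chi(\sigma)]/4$ and $[d_\lambda+\chi(\sigma)]/2$ to $m_\lambda$, as listed in Table~\ref{bands}. All species of $I_h$ are of real type, so Schur's lemma reduces $C$ to real symmetric $m_\lambda\times m_\lambda$ blocks $C_\lambda$.

The map $x\mapsto\sum_ax_aY_a$ into $\Gamma\otimes\rho$ also commutes with $I_h$. For isotropic Raman scattering $\Gamma\otimes\rho=\Gamma$. For IR absorption we need only
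\begin{align}
A_g\otimes F_{1u}&=F_{1u},& G_g\otimes F_{1u}&=F_{2u}+G_u+H_u,\nonumber\\
A_u\otimes F_{1u}&=F_{1g},& H_u\otimes F_{1u}&=F_{1g}+F_{2g}+G_g+H_g .
\label{prod}
\end{align}
No species is repeated in these products. The map is therefore specified by one {\it coupling vector} $y_\lambda\in\mathbb R^{m_\lambda}$ for each species present, and
\begin{equation}
J=\sum_{\lambda\subset\Gamma\otimes\rho}d_\lambda\;y_\lambda^TC_\lambda y_\lambda .
\label{schur}
\end{equation}
Table~\ref{bands} assigns $m_\lambda(m_\lambda+1)/2$ bands to each $\lambda\ne A_g$, 47 in all. We call the couplings {\it nondegenerate} if, for each such $\lambda$, the matrices $y_\lambda y_\lambda^T$ of the assigned bands are linearly independent. Finally, neighbors must not overlap. We assume that no cage uses two 6-6 bonds of one hexagon, two adjacent atoms, or an atom together with the 6-6 bond through it.

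\medskip\noindent
(B) {\it The couplings are nondegenerate outside the zero set of a nonzero polynomial. For nondegenerate couplings, $C$ is a fixed linear function of the 47 leading intensities $J$. The values of $I/\epsilon^2$ therefore determine $C$ with an error $O(\epsilon)$, uniformly over all structures.}
\medskip

For the first assertion, observe that $P_kQ_a$ can be chosen freely, subject to (\ref{cov}), for each multiplet and each probe. The coupling vectors can thus be given any values independently. Each independence condition is the nonvanishing of a determinant. This determinant is nonzero when the vectors are the coordinate unit vectors and their pairwise sums, so the product of the determinants is a nonzero polynomial.

For the second assertion we solve (\ref{schur}) in three steps. First, the isotropic Raman bands give the blocks $F_{1g}$, $F_{2g}$, $G_g$, $G_u$ and $H_u$, since the matrices $y_\lambda y_\lambda^T$ form a basis of the symmetric matrices. Second, by (\ref{prod}), each IR band in the table involves just one block that is still unknown. After subtracting the known terms, we obtain the blocks $H_g$, $F_{1u}$ and $F_{2u}$ in the same way. Third, the two copies of $A_g$ are spanned by the functions that are constant on the 6-6 bonds and on the atoms. The remaining block therefore adds one constant to $C_{ab}$ in each of three sectors: bond-bond, atom-atom and atom-bond. Each sector contains an excluded pair, for which $C_{ab}=0$, and this fixes its constant. Every step is linear and independent of the structure, so (B) follows from (\ref{sum}).

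Although $C$ is an average, it can certify the bonding of individual cages. For a pattern $x$, let $b_1$ count the single bonds, $b_2$ the cycloadditions, and $w=\sum_ax_a(1-x_{-a})$ the bonds with no opposite partner. Define
\begin{equation}
\Phi_{\rm chain}=b_1+(b_2-2)^2+w,\qquad \Phi_{\rm dimer}=(b_1-1)^2+b_2 .
\label{phi}
\end{equation}
Each is a nonnegative integer, and it vanishes only on the patterns of the $[2+2]$ chain or of the singly bonded dimer, respectively. Exchanging $b_1$ and $b_2$ gives the $[2+2]$ dimer and the singly bonded chain. The fraction of cages with any other pattern is at most $\langle\Phi\rangle$. Since $\Phi$ is quadratic in the $x_a$, this average is an affine function of $C$, and hence of the intensities $J$. {\it If the 47 values of $I/\epsilon^2$ are within $\delta$ of those of the ideal chain or dimer, then all but a fraction $O(\delta+\epsilon)$ of the cages have the ideal pattern.} No order or phase purity has been assumed.

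We now apply this to the polymer state. If only cycloadditions are present, eight isotropic Raman bands suffice: one each of $F_{1u}$, $F_{2u}$, $G_u$, $H_u$ and $G_g$, and three of $H_g$. We require nonzero coupling vectors, with no two of the three $H_g$ vectors parallel. Let $R$ be the ratio of $J$ to its value in a $[2+2]$ dimer with the same couplings. Then
\begin{equation}
R=\sum_{a,b}C_{ab}\,\varphi(a,b),\qquad
\varphi(a,b)={\rm tr}\,Y_a^TY_b/\|Y_a\|^2 .
\end{equation}
By Schur's lemma, $\varphi$ is $30/d_\Gamma$ times the projector on a copy of $\Gamma$. In particular, $\sum_b\varphi(a,b)^2=30/d_\Gamma$.

With $\tau=(1+\sqrt5)/2$, the 30 ports point along the cyclic permutations of $(0,0,\pm1)$ and $\frac12(\pm\tau,\pm\tau^{-1},\pm1)$. These coordinates show that an unordered pair of ports is classified, up to symmetry, by its angle $\theta$. From any port there are four others at each of $36^\circ$, $60^\circ$, $72^\circ$, $90^\circ$, $108^\circ$, $120^\circ$ and $144^\circ$, and one at $180^\circ$. Let $n_\theta$ be the mean number of ordered pairs of bonds at angle $\theta$ on a cage, so that $n_0$ is the mean number of bonds. For $\theta_j=0^\circ,36^\circ,60^\circ,72^\circ$ ($j=0,1,2,3$), put
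\begin{equation}
\delta_j=n_{\theta_j}-n_{180^\circ-\theta_j},\qquad
s_j=n_{\theta_j}+n_{180^\circ-\theta_j},\qquad \varphi_j=\varphi(\theta_j).
\end{equation}

For an {\it ungerade} band $\varphi(180^\circ-\theta)=-\varphi(\theta)$, so $R=\sum_j\varphi_j\delta_j$, with $\varphi_0=1$. Each such species occurs only once on the 30 ports. Hence $\varphi$ is an eigenfunction of the operator that sums over the four ports at $36^\circ$, and its eigenvalue is $4\varphi_1$. The neighbors of a port at $36^\circ$ from $a$ lie at $(0^\circ,36^\circ,60^\circ,72^\circ)$ from $a$. For a port at $60^\circ$ they lie at $(36^\circ,60^\circ,72^\circ,90^\circ)$, and for a port at $72^\circ$ at $(36^\circ,60^\circ,90^\circ,108^\circ)$. Thus
\begin{equation}
1+\varphi_1+\varphi_2+\varphi_3=4\varphi_1^2,\quad
\varphi_1+\varphi_2+\varphi_3=4\varphi_1\varphi_2,\quad
\varphi_1+\varphi_2-\varphi_3=4\varphi_1\varphi_3 .
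\end{equation}
The four solutions $(\varphi_1,\varphi_2,\varphi_3)$ of this $4\times4$ eigenvalue problem are
\begin{align}
F_{1u}&:\ \tfrac12(\tau,\,1,\,\tau^{-1}),& G_u&:\ \tfrac14(1,\,-3,\,-1),\nonumber\\
F_{2u}&:\ \tfrac12(-\tau^{-1},\,1,\,-\tau),& H_u&:\ \tfrac12(-1,\,0,\,1).
\end{align}
The normalization of $\varphi$ identifies the dimensions, and $F_{1u}$ is the solution $\cos\theta$. Orthogonality of the four projectors gives the inverse relations, which contain no coupling constants:
\begin{equation}
\delta_0=\frac1{15}\sum_\Gamma d_\Gamma R_\Gamma,\qquad
\delta_j=\frac4{15}\sum_\Gamma d_\Gamma\,\varphi_j^\Gamma R_\Gamma\quad(j=1,2,3).
\label{odd}
\end{equation}

For the {\it gerade} bands we use the fact that the 15 twofold axes form five perpendicular triples. Even functions that are constant on each triple span $A_g+G_g$. For $G_g$, therefore, $\varphi=1$ within a triple and $\varphi=-\frac14$ between triples:
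\begin{equation}
R_{G_g}=s_0+n_{90^\circ}-\tfrac14(s_1+s_2+s_3).
\label{gg}
\end{equation}
The even functions that sum to zero on each triple span $2H_g$. For these, the triple containing $a$ gives $\varphi(90^\circ)=-\frac12$. Every other triple has one axis at each of $36^\circ$, $60^\circ$ and $72^\circ$ from $a$, so $\varphi_1+\varphi_2+\varphi_3=0$. The normalization gives $\varphi_1^2+\varphi_2^2+\varphi_3^2=\frac38$. Each $H_g$ band is thus described by a single angle $\alpha$:
\begin{equation}
R_{H_g}=s_0-\tfrac12n_{90^\circ}+\tfrac12\sum_{j=1}^3s_j\cos(\alpha+2\pi j/3).
\label{hg}
\end{equation}

Nonparallel coupling vectors give different projectors, and hence different angles. Since (\ref{hg}) has the form $c+c'\cos\alpha+c''\sin\alpha$, three bands determine $s_0-\frac12n_{90^\circ}$ and the differences among $s_1$, $s_2$ and $s_3$. Steric exclusion gives $n_{36^\circ}=0$, so $s_1=-\delta_1$ is known from (\ref{odd}). Equation (\ref{gg}) then separates $s_0$ from $n_{90^\circ}$, and every $n_\theta$ is determined.

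Table~\ref{ratios} lists the resulting ratios. By the uniqueness just shown and (\ref{phi}), {\it a $[2+2]$ network consists entirely of infinite linear chains if and only if the four ungerade ratios vanish and the four gerade ratios equal 4.} This test does not require the values of the angles $\alpha$. The tetragonal sheet obeys the same selection rules as the chain, but its $G_g$ ratio is 16.

Equation (\ref{sum}) shows that the leading intensities contain nothing beyond $C$, and this is a real restriction. Compare a sample with three quarters of its cages in tetragonal sheets and the rest unbonded, and a sample with three quarters in chains and the rest in a simple cubic network. Both have $n_0=n_{180^\circ}=3$ and $n_{90^\circ}=6$, with no other pairs. All their leading intensities agree, although by (A) their exact spectra generically differ.

For the quenched state, the remaining question is the type of bond. Table~\ref{bands} shows that the species $F_{1g}$ and $F_{2g}$ occur on the atoms but not on the 6-6 bonds. By (\ref{prod}) and (\ref{schur}), {\it the IR band of the $A_u$ mode and the isotropic Raman bands of the $F_{1g}$ and $F_{2g}$ modes have $J=0$ in every $[2+2]$ network.} This holds even when the cages have no symmetry left, so that the selection rules allow these bands. A single bond generically activates all of them.

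Moreover, the cycloadditions drop out of $J$ for these bands. If no cage has more than one single bond, the ratio of $J$ to its value in the singly bonded dimer equals the fraction of cages that have one. In Rb$_1$C$_{60}$ this would measure the surviving dimers during relaxation to the polymer. The $A_u$ band also shows that the parity rule proposed in Ref.~\onlinecite{martin} has exceptions. It is absent from the IR spectrum of the $D_{2h}$ chain and allowed in that of the dimer, yet it derives from an {\it ungerade} mode.

These results have definite limits. We have not shown that the actual force field avoids the exceptional sets in (A) and (B). Neither result determines how cages with different patterns are arranged in space. The general inversion (B) needs the coupling vectors, which must be computed or calibrated. It also treats Jahn-Teller distortions, cation fields and conduction electrons as corrections of higher order. Finally, real bonds are not very weak. Splittings of up to 19~cm$^{-1}$ are seen in the Rb$_1$C$_{60}$ polymer,\cite{martin} while the mean spacing of the multiplets is about 30~cm$^{-1}$. The error in (\ref{error}) may therefore be large for crowded bands, and the ratios of Table~\ref{ratios} are best tested on isolated ones.

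In summary, the vibrational spectrum of bonded C$_{60}$ generically determines the distribution of bonding patterns among its cages. At weak coupling, the integrated intensities of forbidden bands give all bond and bond-pair counts by a linear inversion. Under the stated conditions, the chain and dimer assignments can thus be tested against every other pattern or mixture of single and $[2+2]$ bonds.

\begin{table}[p]
\caption{Multiplicity of each species on the ports, the number $m_\lambda(m_\lambda+1)/2$ of unknowns in $C_\lambda$, and the bands assigned to it. The Raman column gives the number of multiplets of species $\lambda$ whose isotropic intensity is used. Steric exclusion fixes the $A_g$ block.}
\label{bands}
\begin{ruledtabular}
\begin{tabular}{lcccccc}
$\lambda$ & 6-6 bonds & Atoms & $m_\lambda$ & Unknowns & Raman & IR\\
\hline
$A_g$    & 1 & 1 & 2 & 3  & -- & --\\
$F_{1g}$ & 0 & 1 & 1 & 1  & 1  & --\\
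$F_{2g}$ & 0 & 1 & 1 & 1  & 1  & --\\
$G_g$    & 1 & 2 & 3 & 6  & 6  & --\\
$H_g$    & 2 & 3 & 5 & 15 & 8  & seven $H_u$\\
$A_u$    & 0 & 0 & 0 & 0  & -- & --\\
$F_{1u}$ & 1 & 2 & 3 & 6  & 4  & two $A_g$\\
$F_{2u}$ & 1 & 2 & 3 & 6  & 5  & one $G_g$\\
$G_u$    & 1 & 2 & 3 & 6  & 6  & --\\
$H_u$    & 1 & 2 & 3 & 6  & 6  & --\\
\end{tabular}
\end{ruledtabular}
\end{table}

\begin{table}[p]
\caption{Leading isotropic Raman intensities per cage of $[2+2]$ structures, relative to the $[2+2]$ dimer. Only the last entry depends on a coupling constant.}
\label{ratios}
\begin{ruledtabular}
\begin{tabular}{lccc}
Structure & $F_{1u},F_{2u},G_u,H_u$ & $G_g$ & $H_g$\\
\hline
Dimer & 1 & 1 & 1\\
Straight oligomer of $L\ge2$ cages & $2/L$ & $4-6/L$ & $4-6/L$\\
Infinite chain & 0 & 4 & 4\\
Tetragonal sheet & 0 & 16 & 4\\
Rhombohedral sheet & 0 & 6 & $12+12\cos(\alpha+4\pi/3)$\\
\end{tabular}
\end{ruledtabular}
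\end{table}

\end{document}
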